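\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\mBY}{\mathfrak m_{\mathrm{BY}}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\I}{\mathcal I}

\begin{document}

\title[Convex exhaustions and the total mass]{The Brown-York mass of convex exhaustions and the total mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Brown-York mass converges to the total mass of an asymptotically flat manifold along every exhaustion whose curvature obeys certain lower bounds. The result holds in all dimensions and assumes no isometric embedding, no roundness and no bound on the ratio of the radii. The required bound on the scalar curvature is sharp in dimension three, and we find its sharp exponent in dimensions at least six. In particular, convergence can fail along strictly convex surfaces of positive Gauss curvature in Schwarzschild space.
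\end{abstract}

\maketitle

\section{Introduction}

Miao, Tam and Xie \cite[Theorem 1.2]{MTX} proved that the Brown-York mass of nearly round hypersurfaces in an asymptotically flat manifold tends to the total mass, provided that the hypersurfaces embed isometrically in Euclidean space. We remove the embedding assumption, and we ask how far from round the hypersurfaces may be.

We begin with the notation. Let $n\ge3$, let $\omega_{n-1}$ be the volume of the unit sphere in $\R^n$, and put $b_n=1/(2(n-1)\omega_{n-1})$. The scalar curvature of a metric $g$ is $R_g$. For a closed hypersurface, $A$, $H$ and $\kappa_i$ denote the second fundamental form, the mean curvature and the principal curvatures with respect to the outward normal, and $S$ denotes the intrinsic scalar curvature.

\begin{definition}
A manifold $(M^n,g)$ is \emph{asymptotically flat} (AF) of order $\tau>\frac{n-2}2$ if $R_g$ is integrable and the complement of a compact set is identified with the complement of a ball in $\R^n$, where $h=g-\delta$ satisfies
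\begin{equation}\label{e-AF}
|h|+|x||\p h|+|x|^2|\p^2h|\le C|x|^{-\tau}.
\end{equation}
Its total mass \cite{ADM} is
\[
\m=b_n\lim_{\rho\to\infty}\int_{|x|=\rho}(\p_ih_{ij}-\p_jh_{ii})\frac{x^j}{|x|}.
\]
An \emph{exhaustion} is a sequence of smooth closed connected hypersurfaces $\Sigma_k=\p\Omega_k$, where each $\Omega_k\subset\R^n$ is a bounded domain containing the origin and $\min_{\Sigma_k}|x|\to\infty$.
\end{definition}

Since $\tau$ can always be lowered, we assume $\tau\le n-2$. We put
\[
\beta=2\tau+2-n\in(0,\tau].
\]

When $n\ge4$, even the coordinate spheres may fail to embed isometrically in $\R^n$; see \cite{You}. We therefore use the variational form of the Brown-York mass, introduced by Mantoulidis and Miao \cite{MM} for $n=3$ and by Shi, Wang and Wei \cite{SWWei} in general.

\begin{definition}
A \emph{fill-in} of a closed connected manifold $(\Sigma^{n-1},\gamma)$ is a compact connected orientable $n$-manifold, spin if $n>7$, with nonnegative scalar curvature, whose boundary is isometric to $(\Sigma,\gamma)$ and has positive mean curvature. Let $\Lambda(\Sigma)$ be the supremum of the total boundary mean curvature over all fill-ins. For $\Sigma\subset(M,g)$ with the induced metric, set
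\[
\mBY(\Sigma)=2b_n\Big(\Lambda(\Sigma)-\int_\Sigma H\,d\sigma\Big).
\]
\end{definition}

The spin condition is there only so that we can quote the following theorem as published. It is due to Shi and Tam \cite{ST} in the convex case and to Eichmair, Miao and Wang \cite{EMW} in general.

\begin{thm}\label{t-ST}
Suppose $(\Sigma,\gamma)$ has positive scalar curvature and is isometric to a star-shaped hypersurface in $\R^n$ with mean curvature $H_0>0$. Then $\Lambda(\Sigma)=\int_\Sigma H_0\,d\sigma$.
\end{thm}

For such $\Sigma$, $\mBY$ is thus the classical Brown-York mass $2b_n\int(H_0-H)\,d\sigma$ of \cite{BY}. By \cite{Nirenberg}, this covers all surfaces of positive Gauss curvature when $n=3$.

Our first theorem concerns convergence. Its standing hypothesis \eqref{e-A} says that the curvature of the hypersurfaces dominates the terms caused by $h$.

\begin{thm}\label{t-main}
Let $(M^n,g)$ be AF of order $\tau$. There are constants $\lambda_0$ and $C$ such that the following holds for every exhaustion $\{\Sigma_k\}$ with
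\begin{equation}\label{e-A}
\kappa_i\ge\lambda_0|x|^{-1-\tau}\ \ (1\le i\le n-1),\qquad S\ge\lambda_0|x|^{-2-\tau}.
\end{equation}
\begin{enumerate}
\item[(i)] As $k\to\infty$,
\[
\m-o(1)\le\mBY(\Sigma_k)\le\m+\frac{C}{\min_{\Sigma_k}|x|^{2+\beta}S}+o(1).
\]
In particular, $\mBY(\Sigma_k)\to\m$ if $\min_{\Sigma_k}|x|^{2+\beta}S\to\infty$.
\item[(ii)] If $n\ge6$ and $S\ge c_1|x|^{-2-\alpha}$ for some $c_1>0$ and $0\le\alpha<2\beta$, then $\mBY(\Sigma_k)\to\m$. In particular, if $n\ge6$ and $\tau>\frac23(n-2)$, then \eqref{e-A} alone implies convergence.
\end{enumerate}
\end{thm}

One would like to have convergence along every convex exhaustion with $S>0$. Our second theorem shows that this is false.

\begin{thm}\label{t-sharp}
\begin{enumerate}
\item[(i)] Let $n=3$ and let $g$ be AF of order $\tau=1$, with
\[
g_{ij}=\Big(1+\frac{2\m}{|x|}\Big)\delta_{ij}+o(|x|^{-1}),\qquad \m\ne0.
\]
There is $c>0$ such that, for every large $\lambda$, some exhaustion by surfaces of revolution satisfies
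\[
\kappa_i\ge\lambda|x|^{-1-\beta},\qquad S\ge\lambda|x|^{-2-\beta},\qquad
\liminf_{k\to\infty}\mBY(\Sigma_k)\ge\m+\frac c\lambda .
\]
For each $\tau\in(\frac12,1)$ there is an AF metric of order $\tau$ for which the same conclusion holds for every $\lambda>0$.
\item[(ii)] Let $n\ge4$ and $\frac12(n-2)<\tau<\frac23(n-2)$. There are an AF metric of order $\tau$ and $c>0$ such that, for every $\lambda>0$, some exhaustion satisfies \eqref{e-A} and
\[
S\ge\lambda|x|^{-2-2\beta},\qquad \liminf_{k\to\infty}\mBY(\Sigma_k)\ge\m+\frac c{\sqrt\lambda}.
\]
\end{enumerate}
\end{thm}

The following remarks compare these theorems with earlier work.

\begin{remark}
By Theorem \ref{t-main}(i), the single condition $\kappa_i\ge c/|x|$ implies convergence, for all $n\ge3$ and all $\tau>\frac{n-2}2$. Nearly round hypersurfaces satisfy this condition and have positive sectional curvature \cite[Lemmas 2.3 and 2.4]{MTX}. Their isometric embeddings in $\R^n$, when they exist, are therefore convex. So Theorem \ref{t-main} contains the Brown-York limit in \cite[Theorem 1.2]{MTX}. The Hawking type limit in that theorem has no such extension, as the dilates of a non-round ellipsoid in $\R^3$ show.
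\end{remark}

\begin{remark}
For $n=3$, convergence was proved by Fan, Shi and Tam \cite{FST} for coordinate spheres and by Shi, Wang and Wu \cite{SWWu} for nearly round surfaces. Hirsch, Miao and Tsang \cite[Theorem 4.1]{HMT} assumed decay of more derivatives of $g$ and treated a class of surfaces that includes the dilates of a fixed strictly convex surface. Fan and Kwong \cite{FK1,FK2} treated certain surfaces of revolution. In \cite{FK2} these lie in Schwarzschild space, their axis passes through the center, and the ratio of their radii may be unbounded. The surfaces that we use in Schwarzschild space have width about $r$ and length about $r^2/\lambda$, and their axis misses the center.
\end{remark}

\begin{remark}
In higher dimensions, Shi, Wang and Wei \cite{SWWei} studied the limit of $\mBY$ along coordinate spheres, in particular in asymptotically Schwarzschild manifolds. For $n=4$, You \cite{You} used a different reference term, defined by the contracted Gauss equation. Along uniformly convex hypersurfaces that mass equals $\m+o(1)$ plus a shape-dependent term, which is shown there to tend to zero in the nearly round case.
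\end{remark}

\begin{remark}
For $n=3$ the two theorems match. The exponent $2+\beta=1+2\tau$ is optimal, the divergence of $\min|x|^{2+\beta}S$ cannot be replaced by a fixed lower bound, and the size of the error in Theorem \ref{t-main}(i) is optimal up to the constant. For $n\ge6$ and $\tau<\frac23(n-2)$, the range $\alpha<2\beta$ is optimal. For $n=4,5$ we do not close the gap between the exponents $\beta$ and $2\beta$. We also do not know whether the first inequality in \eqref{e-A} can be weakened to convexity.
\end{remark}

\begin{remark}
Our upper bounds use Bartnik's quasi-spherical metrics \cite{Bartnik} and the monotonicity argument of \cite{ST,EMW}. We run that argument over a curved background, as was done in \cite{LM,SWWei}, and estimate the resulting defect. A related formula for the derivative of the Brown-York mass is in \cite{MST}. Our lower bounds come from conformally deformed fill-ins. No isometric embedding is estimated anywhere.
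\end{remark}

Section 2 is devoted to Theorem \ref{t-main} and Section 3 to Theorem \ref{t-sharp}.

\section{Limits of the Brown-York mass along convex exhaustions}

A hat marks a quantity computed in the Euclidean metric $\delta$. For a hypersurface we write
\[
Q=H^2-|A|^2=2\sigma_2(A),\qquad \sigma_2(A)=\sum_{i<j}\kappa_i\kappa_j .
\]
Unless we say otherwise, the positive constants $c,C$ in this section depend only on $n$, $\tau$ and the constant in \eqref{e-AF}. In particular they do not depend on $\lambda_0$.

Fix a smooth function $0\le\chi\le1$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For large $\rho$ put
\[
g_\rho^+=\delta+\chi(|x|/\rho)h,\qquad g_\rho^-=\delta+(1-\chi(|x|/\rho))h .
\]
These metrics satisfy \eqref{e-AF} uniformly in $\rho$, and $g^+_\rho$ is defined on all of $\R^n$. The scalar curvature of a metric satisfying \eqref{e-AF} is $\p_i\p_jh_{ij}-\p_j\p_jh_{ii}+O(|x|^{-2-2\tau})$. Hence the divergence theorem gives
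\begin{equation}\label{e-cut}
b_n\int_{\rho\le|x|\le2\rho}R_{g_\rho^\pm}\,dV=\pm\m+o(1)\qquad(\rho\to\infty).
\end{equation}

\begin{lma}\label{l-compare}
There are constants $C_0$ and $C_1$ with the following property. For each of the metrics $g$, $g_\rho^\pm$, at any point of any hypersurface with $|x|$ large, we have
\begin{gather*}
A=(1+O(|x|^{-\tau}))(\hat A+E),\qquad |E|\le C_0|x|^{-1-\tau},\\
|S-Q|\le C_0|x|^{-2-\tau},
\end{gather*}
where the first identity is one of bilinear forms, with a scalar factor. If all $\kappa_i$, or all $\hat\kappa_i$, are at least $C_1|x|^{-1-\tau}$, then the ordered principal curvatures satisfy $\frac14\hat\kappa_i\le\kappa_i\le4\hat\kappa_i$.
\end{lma}

\begin{proof}
If $f$ is a defining function, then $A$ is the restriction of $(\p_i\p_jf-\Gamma_{ij}^l\p_lf)/|df|$. This gives the formula for $A$. The bound on $S-Q$ follows from the Gauss equation. Under the last hypothesis, with $C_1$ large, we have $-\frac12\hat A\le E\le\frac12\hat A$, and the min-max principle applies.
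\end{proof}

For the rest of this section $\lambda_0$ is large, and $\Sigma=\p\Omega$ is a member of an exhaustion satisfying \eqref{e-A}, with $r=\min_\Sigma|x|$ large. By Lemma \ref{l-compare},
\begin{equation}\label{e-euc}
\hat\kappa_i\ge\tfrac14\lambda_0|x|^{-1-\tau},\qquad Q\ge\tfrac12S,\qquad \hat Q\ge cS\qquad\text{on }\Sigma .
\end{equation}
In particular $\Omega$ is a strictly convex domain in $\R^n$.

We first treat the lower bound. Let $a_n=\frac{4(n-1)}{n-2}$. For a metric $g'$ on the closure of a smooth bounded domain $D\subset\R^n$ with connected boundary, put
\[
\I(D,g')=\int_{\p D}H\,d\sigma+\frac12\int_DR_{g'}\,dV .
\]

\begin{lma}\label{l-conf}
Write $R=R_{g'}$ and $\Delta=\Delta_{g'}$. Suppose that $\psi\in C^2(\overline D)$ satisfies $0<\psi\le\frac12$ and $-a_n\Delta\psi\ge2|R|$. Then the problem
\[
-a_n\Delta v+Rv=-R\ \text{ in }D,\qquad v=0\ \text{ on }\p D
\]
has a solution with $|v|\le\psi$, and the following hold.
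\begin{enumerate}
\item[(a)] If $H+\frac{a_n}2\p_\nu v>0$ on $\p D$, then, for the metric induced by $g'$,
\[
\Lambda(\p D)\ge\I(D,g')-\frac12\int_D|R|\psi\,dV.
\]
\item[(b)] Suppose a Euclidean ball $B(z,\ell)$ lies outside $D$ and touches $\p D$ at $y$. If $|g'-\delta|+\ell|\p g'|\le\frac12$ and $\psi+\ell^2|R|\le\eta$ in $D\cap B(z,2\ell)$, then $|\p_\nu v(y)|\le C\eta/\ell$.
\end{enumerate}
\end{lma}

\begin{proof}
We have $(-a_n\Delta+R)\psi\ge|R|$ and $\psi>0$. Hence $-a_n\Delta+R$ obeys the maximum principle, the problem is solvable, and $|v|\le\psi$.

The metric $(1+v)^{4/(n-2)}g'$ is scalar flat and induces the same boundary metric as $g'$. Its boundary mean curvature is $H+\frac{a_n}2\p_\nu v$, which has integral $\int_{\p D}H+\frac12\int_DR(1+v)$. This proves (a).

For (b), note that $|v|+\ell^2|\Delta v|\le C\eta$ in $D\cap B(z,2\ell)$. Compare $\pm v$ there with $C\eta\,(1-(\ell/|x-z|)^q)$, where $q$ and then $C$ are large constants depending on $n$.
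\end{proof}

\begin{lma}\label{l-lower}
We have $\mBY(\Sigma)\ge\m-o(1)$ as $r\to\infty$.
\end{lma}

\begin{proof}
Take $\rho=r/2$ and $g'=g^+_\rho$ on $\Omega$. By \eqref{e-cut} and the integrability of $R_g$,
\begin{equation}\label{e-I}
\I(\Omega,g_\rho^+)=\int_\Sigma H\,d\sigma+\frac{\m}{2b_n}+o(1).
\end{equation}
Let $p=\frac{n-2}2$, so that $\frac\tau2\le p<\tau$. For large $\rho$,
\[
|R_{g'}|\le C(\rho+|x|)^{-2-\tau},\qquad
\Delta_{g'}(\rho^2+|x|^2)^{-p/2}\le-c(\rho+|x|)^{-2-p}.
\]
So Lemma \ref{l-conf} applies with $\psi=C\rho^{p-\tau}(\rho^2+|x|^2)^{-p/2}$. Since $p+\tau>n-2$, we have $\int|R_{g'}|\psi\le C\rho^{-\beta}$.

As $\Omega$ is convex, we can use Lemma \ref{l-conf}(b) at any $y\in\Sigma$ with $\ell=|y|/8$. It gives $|\p_\nu v(y)|\le C\rho^{p-\tau}|y|^{-1-p}$. On the other hand, $H(y)\ge\sqrt{Q(y)}\ge|y|^{-1-p}$ by \eqref{e-A} and \eqref{e-euc}. Thus Lemma \ref{l-conf}(a) applies for large $r$, and \eqref{e-I} completes the proof.
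\end{proof}

The upper bound rests on the following comparison between the two ends of a foliated region.

\begin{lma}\label{l-collar}
Let $\bar g$ be a metric on $N=\Sigma\times[0,T]$. Suppose the leaves $\Sigma^t=\Sigma\times\{t\}$ have $H>0$, $Q>0$ and $S>0$, with the normal pointing toward increasing $t$. Then
\[
\Lambda(\Sigma^0)-\int_{\Sigma^0}H\le\Lambda(\Sigma^T)-\int_{\Sigma^T}H
+\frac12\int_N\Big(\frac{(Q-S)^2}{Q}-R_{\bar g}\Big)dV .
\]
\end{lma}

\begin{proof}
After following the normal flow, we can write $\bar g=\phi^2dt^2+\gamma_t$. For $f>0$, consider the metric $f^2dt^2+\gamma_t$, with scalar curvature $R_f$. Its leaves have $A_f=\phi A/f$ and $H_f=\phi H/f$. The variation formula for the mean curvature and the Gauss equation give
\[
\p_tH_f=-\Delta_{\gamma_t}f+\tfrac12f\,(S-R_f-H_f^2-|A_f|^2).
\]
Consequently
\begin{equation}\label{e-dH}
\frac d{dt}\int_{\Sigma^t}H_f=\frac12\int_{\Sigma^t}\Big(fS+\frac{\phi^2Q}f-fR_f\Big),
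\end{equation}
and the condition $R_f=0$ is the parabolic equation
\[
\phi H\,\p_tf=f^2\Delta_{\gamma_t}f-\tfrac12Sf^3+\big[\p_t(\phi H)+\tfrac12\phi^2(H^2+|A|^2)\big]f .
\]
Because $H>0$ and $S>0$, the maximum principle bounds a positive solution first from above and then away from zero. So for any smooth positive initial value there is a smooth positive solution on $[0,T]$, as in \cite{Bartnik,ST,EMW}.

Let $W$ be a fill-in of $\Sigma^0$ with boundary mean curvature $H_W$, and let $0<\vartheta<1$. Take the solution with $H_f=\vartheta H_W$ at $t=0$. Apply \eqref{e-dH} to $f$ and to $\phi$, and use $fS+\phi^2Q/f\ge2\phi\sqrt{QS}$. We obtain
\begin{equation}\label{e-mono}
\begin{split}
\frac d{dt}\int_{\Sigma^t}(H_f-H)&\ge\frac12\int_{\Sigma^t}\phi\,\big(R_{\bar g}-(\sqrt Q-\sqrt S)^2\big)\\
&\ge\frac12\int_{\Sigma^t}\phi\,\Big(R_{\bar g}-\frac{(Q-S)^2}Q\Big).
\end{split}
\end{equation}

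Now attach $(N,f^2dt^2+\gamma_t)$ to $W$. On each piece make a conformal change with factor $(1+\epsilon u)^{4/(n-2)}$, where $\Delta u=-1$ and $u=0$ on the boundary. This makes both scalar curvatures positive, fixes the boundary metrics, and changes the boundary mean curvatures by $O(\epsilon)$. For small $\epsilon$, the mean curvature of the seam is still strictly larger on the side of $W$. Such a corner can be smoothed, keeping the scalar curvature positive and changing nothing away from the seam \cite[Theorem 5]{BMN}. The result is a fill-in of $\Sigma^T$ diffeomorphic to $W$. Letting $\epsilon\to0$ gives $\Lambda(\Sigma^T)\ge\int_{\Sigma^T}H_f$.

Finally, integrate \eqref{e-mono} over $[0,T]$, let $\vartheta\to1$, and take the supremum over $W$.
\end{proof}

\begin{lma}\label{l-upper}
Let $F$ be a smooth function on $\R^n\setminus\Omega$ with $F=0$ on $\Sigma$, $\langle x,\hat\nabla F\rangle>0$, and $F\to\infty$ at infinity. Let $Q_0\ge2C_0|x|^{-2-\tau}$ be a continuous function. Suppose that, for all large $\rho$, the level sets of $F$ satisfy $H>0$ and $Q\ge Q_0$ in the metric $g_\rho^-$. Then
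\[
\mBY(\Sigma)\le\m-b_n\int_{\R^n\setminus\Omega}R_g\,dV+C\int_{\R^n\setminus\Omega}\frac{|x|^{-4-2\tau}}{Q_0}\,dx .
\]
\end{lma}

\begin{proof}
By Lemma \ref{l-compare} the level sets have $S>0$. Take $\rho>\max_\Sigma|x|$, and take $T$ so large that $\Sigma^T=\{F=T\}$ lies in $\{|x|>2\rho\}$. There $g^-_\rho=\delta$, and $\Sigma^T$ is star-shaped, so $\Lambda(\Sigma^T)=\int_{\Sigma^T}H$ by Theorem \ref{t-ST}. Apply Lemma \ref{l-collar} to $g_\rho^-$ on $\{0\le F\le T\}$, and bound $|Q-S|$ by Lemma \ref{l-compare}. Then let $\rho\to\infty$ and use \eqref{e-cut}.
\end{proof}

It remains to choose foliations. The first one works in every dimension.

\begin{lma}\label{l-dilate}
In the metric $g_\rho^-$, the dilates $t\Sigma$, $t\ge1$, have $H>0$ and $Q(ty)\ge c\,t^{-2}S(y)$ for $y\in\Sigma$.
\end{lma}

\begin{proof}
At $x=ty$ the Euclidean principal curvatures are $\hat\kappa_i(y)/t\ge\frac14\lambda_0|x|^{-1-\tau}$. By Lemma \ref{l-compare}, the principal curvatures in $g_\rho^-$ are at least $\hat\kappa_i(y)/(4t)$. Now use \eqref{e-euc}.
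\end{proof}

In high dimensions there is a foliation whose leaves gain curvature as they leave $\Sigma$. For $x\notin\Omega$, let $y=y(x)\in\Sigma$ be the nearest point in the Euclidean metric, and let $d=|x-y|$. Since $\langle y,\hat\nu(y)\rangle>0$, we have
\[
|x|\ge|y|,\qquad|x|\ge d,\qquad\langle x,\hat\nabla d\rangle>0 .
\]
In particular $F=|x|^{1/4}d$ has the properties listed in the first sentence of Lemma \ref{l-upper}.

\begin{lma}\label{l-high}
Let $n\ge6$. In the metric $g_\rho^-$, the level sets of $F=|x|^{1/4}d$ have $H>0$ and
\[
Q\ge c\min\{S(y),|x|^{-2}\}+c\,d^2|x|^{-4}.
\]
\end{lma}

\begin{proof}
The level set $\{F=t\}$ is the zero set of $d-t|x|^{-1/4}$. Put $\omega=x/|x|$ and $\theta=d/(4|x|^2)$. On the level set, this function has gradient $Z=\hat\nabla d+\theta x$ and Hessian $\p^2d+\theta(\delta-\frac94\omega\otimes\omega)$. Note that $\langle Z,\hat\nabla d\rangle\ge1$ and $|Z|\le\frac54$. By Lemma \ref{l-compare}, $A$ is a multiple of $B_1+\theta B_2$ by a factor between $\frac12$ and $2$, where
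\[
B_1=\p^2d|_{Z^\perp}+|Z|E,\qquad B_2=(\delta-\tfrac94\omega\otimes\omega)|_{Z^\perp}.
\]

The form $\p^2d$ has kernel $\R\hat\nabla d$. Its other eigenvalues are
\[
\tilde\kappa_i=\frac{\hat\kappa_i(y)}{1+d\hat\kappa_i(y)}\ge\frac12\min\{\hat\kappa_i(y),|x|^{-1}\}\ge\frac18\lambda_0|x|^{-1-\tau}.
\]
The orthogonal projection from $Z^\perp$ to $(\hat\nabla d)^\perp$ multiplies lengths by at least $\frac45$. Since $\lambda_0$ is large, it follows that $B_1$ is positive definite, with eigenvalues comparable to the $\tilde\kappa_i$.

The Euclidean eigenvalues of $B_2$ are $1,\dots,1,\mu$, with $-\frac54\le\mu\le1$. As $n\ge6$, any $n-2$ of them have sum at least $\frac74$, and their second symmetric function is $(n-2)(\frac{n-3}2+\mu)\ge1$. Passing to the metric $\gamma$ induced by $g_\rho^-$ changes these eigenvalues by $O(|x|^{-\tau})$. So with respect to $\gamma$ we have $(\tr B_2)\gamma-B_2\ge\gamma$ and $\sigma_2(B_2)\ge\frac12$. Hence $H>0$ and
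\begin{align*}
\sigma_2(B_1+\theta B_2)&=\sigma_2(B_1)+\theta\langle B_1,(\tr B_2)\gamma-B_2\rangle+\theta^2\sigma_2(B_2)\\
&\ge c\Big(\sum_{i<j}\tilde\kappa_i\tilde\kappa_j+\theta\max_i\tilde\kappa_i+\theta^2\Big).
\end{align*}
If $d\max_i\hat\kappa_i(y)\le1$, the first term in the bracket is at least $cS(y)$, by \eqref{e-euc}. Otherwise the second term is at least $\frac18|x|^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
The lower bound is Lemma \ref{l-lower}. Let $Q_0$ be the lower bound for $Q$ in Lemma \ref{l-dilate} or in Lemma \ref{l-high}. In both cases \eqref{e-A} gives $Q_0\ge c\lambda_0|x|^{-2-\tau}$. So Lemma \ref{l-upper} applies if $\lambda_0$ is large. The integral of $R_g$ in that lemma tends to zero, and we only need to estimate
\[
\mathcal E=\int_{\R^n\setminus\Omega}\frac{|x|^{-4-2\tau}}{Q_0}\,dx .
\]

(i) Use the dilates. Write $x=ty$, where $y\in\Sigma$ is the point in the direction $\omega\in\mathbb S^{n-1}$. Then $dx=|y|^nt^{n-1}dt\,d\omega$, and
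\[
\mathcal E\le C\int_{\mathbb S^{n-1}}\frac{d\omega}{|y|^{2+\beta}S(y)}\int_1^\infty\frac{dt}{t^{1+\beta}}\le\frac C{\min_\Sigma|x|^{2+\beta}S}.
\]

(ii) Use Lemma \ref{l-high}, and let the constants depend also on $c_1$ and $\alpha$. Since $|y|\le|x|$, on the shell $s\le|x|\le2s$ we have $Q_0\ge cs^{-2}(s^{-\alpha}+d^2/s^2)$. The level sets of $d$ are convex, so each has area at most $Cs^{n-1}$ in the shell. By the coarea formula, the shell contributes at most
\[
Cs^{n-3-2\tau}\int_0^\infty\frac{dt}{s^{-\alpha}+t^2/s^2}\le Cs^{\alpha/2-\beta}
\]
to $\mathcal E$. Summing over $s=2^jr$, $j\ge0$, gives $\mathcal E\le Cr^{\alpha/2-\beta}\to0$. For the last assertion take $\alpha=\tau$, and note that $\tau<2\beta$ if and only if $\tau>\frac23(n-2)$.
\end{proof}

\section{Exhaustions along which the limit is not the total mass}

To prove Theorem \ref{t-sharp}, we bend $\Sigma$ almost isometrically in $\R^n$ and use the enclosed region to build a fill-in with large total mean curvature. In this section $r\to\infty$ is the parameter of the exhaustion, and $\eta=(r+|x|)^{-\tau}$. The constants $c,C$ do not depend on $r$ or $\lambda$, and $o(1)$ refers to $r\to\infty$ with $\lambda$ fixed.

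Let $\Sigma=\p D_0$ be strictly convex in $\R^n$, with $0\in D_0$ and $cr\le\min_\Sigma|x|\le Cr$. Let $\gamma$ be the metric that $g$ induces on $\Sigma$. Let $X_t:\Sigma\to\R^n$, for $t$ between $0$ and a number $t_r$, be a smooth family of embeddings, with $X_0$ the inclusion and $X_t(\Sigma)=\p D_t$. Put $\gamma_t=X_t^*\delta$ and
\[
P_t^{ij}=(\hat H_t\gamma_t^{ij}-\hat A_t^{ij})\,d\sigma_{\gamma_t}.
\]
This is a tensor density on $\Sigma$. Its contraction with a covariant $2$-tensor is written with a dot.

\begin{lma}\label{l-test}
Suppose the following hold for $t=0$ and $t=t_r$.
\begin{enumerate}
\item[(a)] The domain $D_t$ lies in $\{x_1^2+x_2^2\le Cr^2\}$ and has an exterior tangent ball of radius $cr$ at each boundary point. Moreover, $|\hat A_t|\le C\hat H_t$ and $r^{1+\tau}\min\hat H_t\to\infty$.
\item[(b)] $r^{-2-\tau}\int_{D_t}\eta+r^{-\tau}\int_{\p D_t}(r^{-1}+\hat H_t)\eta\to0$.
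\item[(c)] There is a smooth symmetric tensor $e$ on $\overline{D_t}$ with $X_t^*(\delta+e)=\gamma$ and $|e|+r|\p e|+r^2|\p^2e|\le C\eta$.
\end{enumerate}
Then
\[
\mBY(\Sigma)\ge\m+b_n\int_0^{t_r}\!\!\int_\Sigma\p_tP_t\cdot(\gamma-\gamma_t)\,dt-o(1).
\]
\end{lma}

\begin{proof}
We use the classical first variation formula
\begin{equation}\label{e-var}
\frac d{ds}\I(D,g_s)=-\frac12\int_D\langle G,\p_sg_s\rangle+\frac12\int_{\p D}\langle Hg_s|_{\p D}-A,\p_sg_s\rangle ,
\end{equation}
where $G$ is the Einstein tensor of $g_s$. Define
\[
J(t)=\int_\Sigma\hat H_t\,d\sigma_{\gamma_t}+\frac12\int_\Sigma P_t\cdot(\gamma-\gamma_t).
\]
Applied to a family of flat metrics, \eqref{e-var} gives $\frac d{dt}\int\hat H_t=\frac12\int P_t\cdot\p_t\gamma_t$. Therefore
\begin{equation}\label{e-J}
J'(t)=\frac12\int_\Sigma\p_tP_t\cdot(\gamma-\gamma_t).
\end{equation}

Now let $t=0$ or $t=t_r$, and apply \eqref{e-var} to $g_s=\delta+se$, $0\le s\le1$. Here $|e|\le Cr^{-\tau}$ and $|G|\le Cr^{-2}\eta$. The boundary tensor density differs from $P_t$ by $O((r^{-1}+\hat H_t)\eta)$ times the area element. So (b) gives
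\begin{equation}\label{e-IJ}
\I(D_t,\delta+e)=J(t)+o(1).
\end{equation}
For $t=0$ we may take $\delta+e=g_\rho^+$ with $\rho=\frac12\min_\Sigma|x|$. Then, as in \eqref{e-I},
\[
J(0)=\int_\Sigma H\,d\sigma+\frac{\m}{2b_n}+o(1).
\]

For $t=t_r$ we apply Lemma \ref{l-conf} to $\delta+e$, whose scalar curvature satisfies $|R|\le Cr^{-2}\eta$. By (a), we can take for $\psi$ a large multiple of $r^{-\tau}(2C-(x_1^2+x_2^2)/r^2)$. Then $\int|R|\psi\to0$ by (b). By Lemma \ref{l-conf}(b), $|\p_\nu v|\le Cr^{-1-\tau}$. The mean curvature of $\p D_t$ in $\delta+e$ is at least $\frac12\hat H_t-Cr^{-1-\tau}$, which by (a) is much larger than this. Lemma \ref{l-conf}(a) and \eqref{e-IJ} now give $\Lambda(\Sigma)\ge J(t_r)-o(1)$. The lemma follows from \eqref{e-J}.
\end{proof}

\begin{remark}\label{r-ext}
In both examples we verify (c) as follows. Suppose that $X_t-X_0$ is $O(r)$ and is supported in a set $U$. Suppose that, near $U$, the embeddings $r^{-1}X_0$ and $r^{-1}X_t$ have uniformly bounded derivatives and tubular neighborhoods of uniform width. Suppose finally that $\gamma_t-\gamma_0$ is $O(\eta)$, together with its first two derivatives scaled by $r$. Then $\gamma-X_t^*g_\rho^+$, with $\rho=\frac12\min_\Sigma|x|$, is supported in $U$ and obeys the same bounds. Extend this tensor into $D_t$ by the nearest point projection, cut it off at distance $cr$ from $\p D_t$, and add it to $g_\rho^+-\delta$. The sum is the required tensor $e$.
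\end{remark}

For $\tau<n-2$ we use the following metrics. Let $\phi$ be smooth on $\R^n\setminus\{0\}$ and homogeneous of degree $2-\tau$. Put
\begin{equation}\label{e-metric}
h_{11}=-(\Delta-\p_n^2)\phi,\qquad h_{nn}=(\Delta-\p_1^2)\phi,
\end{equation}
and let all other components vanish. Then $\p_i\p_jh_{ij}-\Delta h_{ii}=0$. So $g=\delta+h$ has $R_g=O(|x|^{-2-2\tau})$ and defines an AF end of order $\tau$.

\begin{proof}[Proof of Theorem \ref{t-sharp}(i)]
Here $1+\beta=2\tau$. Write $x=(y,z)\in\mathbb C\times\R$. If $\tau=1$, put $y_0=\frac12$. If $\tau<1$, use \eqref{e-metric} with $\phi=|x|^{2-\tau}$, and put $y_0=0$. In both cases $r^\tau h_{33}(rx)$ converges locally uniformly on $\R^3\setminus\{0\}$ to a function $h^\infty$, and we claim that
\begin{equation}\label{e-I0}
I_0:=\int_\R\Big(\int_0^{2\pi}h^\infty(y_0+e^{is},z)\cos2s\,ds\Big)dz\ne0 .
\end{equation}
Indeed, if $\tau=1$, then $h^\infty=2\m/|x|$ and
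\begin{gather*}
\int_{-Z}^Zh^\infty(y,z)\,dz=4\m\log(2Z)-4\m\log|y|+o(1)\qquad(Z\to\infty),\\
\log|\tfrac12+e^{is}|=\tfrac12\cos s-\tfrac18\cos2s+\cdots .
\end{gather*}
Hence $I_0=\pi\m/2$. If $\tau<1$, then $h^\infty=(\p_2^2+\p_3^2)|x|^{2-\tau}$, and
\[
I_0=\frac\pi2\tau(2-\tau)\int_\R(1+z^2)^{-1-\tau/2}dz>0.
\]

\medskip\noindent
\emph{Step 1. The surfaces.} Let $L=r^{2\tau}/\lambda$, so that $r/L\to0$. Let $\Phi$ be the even function with $\Phi(0)=0$ and $\Phi''(u)=(1+u^2)^{-\tau}$. As $2\tau>1$, $\Phi'$ is bounded and $\Phi(u)$ is comparable to $|u|$ for $|u|\ge1$. Define
\[
q(z)=\frac{\Phi(z/r)}{\Phi(L/r)},\qquad\Sigma=\big\{r^{-2}|y-ry_0|^2+q(z)=1\big\}.
\]
Then $|q'|\le C/L$, and $q''$ is comparable to $(rL)^{-1}(1+|z|/r)^{-2\tau}$. The surface $\Sigma$ encloses the origin, and $|x|$ is comparable to $r+|z|$ on it.

The defining function has gradient at most $C/r$ on $\Sigma$. Its Hessian has eigenvalues $2r^{-2},2r^{-2},q''$, and every tangent plane contains a horizontal vector. Hence the Euclidean principal curvatures satisfy
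\[
\hat\kappa_{\min}\ge crq''\ge c\lambda|x|^{-1-\beta},\qquad\hat\kappa_{\max}\ge c/r\ge c/|x| .
\]
Assume that $\lambda$ is large if $\tau=1$. If $\tau<1$, then $\beta<\tau$ and any $\lambda>0$ is allowed. For large $r$, Lemma \ref{l-compare} gives
\[
\kappa_i\ge c\lambda|x|^{-1-\beta},\qquad S\ge c\lambda|x|^{-2-\beta}.
\]
After rescaling $\lambda$, it remains to show that $\mBY(\Sigma)\ge\m+c/\lambda-o(1)$.

\medskip\noindent
\emph{Step 2. The bending.} We change $\Sigma$ only where $|z|\le L/2$. There $q\le\frac12$ by convexity, and $\Sigma$ is parametrized by
\[
X_0(s,z)=(ry_0+w(z)e^{is},z),\qquad w=r\sqrt{1-q}.
\]
We write $O_*$ for bounds that persist under any fixed number of derivatives $\p_s$ and $r\p_z$. Put
\[
\mu(z)=\frac rL\Big(1+\frac{|z|}r\Big)^{-2\tau}+\frac{r^2}{L^2}.
\]
Then $w'=O_*(r/L)$, $rw''=O_*(\mu)$, and $\int_{-L}^L\mu\,dz\le Cr^2/L$.

For $|u|\le\frac14$, let $\Gamma_u(s)$ be the plane curve of mean value zero with
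\[
\p_s\Gamma_u=ie^{i(s+u\sin2s)}.
\]
It is closed, because $\p_s\Gamma_u$ changes sign under $s\mapsto s+\pi$. It has unit speed and curvature $1+2u\cos2s\ge\frac12$. Also $\Gamma_0=e^{is}$ and $\Gamma_u(-s)=\overline{\Gamma_u(s)}$.

Fix a smooth function $0\le\xi\le1$, supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. For $|t|\le\frac14$ put $u=u(z)=t\xi(z/L)$ and
\[
Y=ry_0+w\Gamma_u(s),\qquad\zeta=-\int_0^s\langle Y_s,Y_z\rangle\,ds,\qquad X_t=(Y,z+\zeta).
\]
The integrand is odd in $s$, so $\zeta$ is $2\pi$-periodic. Explicitly,
\[
\zeta=ww'F_1(s,u)+w^2u'F_2(s,u),
\]
where $F_1,F_2$ are fixed smooth functions and $F_1(s,0)=0$. In particular $X_t=X_0$ outside the support of $\xi(z/L)$. Differentiating, we find
\[
r^{-1}\zeta_s=O_*(|t|r/L),\quad\zeta_z=O_*(|t|\mu),\quad|Y_z|^2-w'^2=O_*(|t|r^2/L^2).
\]
By the choice of $\zeta$,
\[
\gamma_t=(w^2+\zeta_s^2)\,ds^2+2\zeta_s\zeta_z\,ds\,dz+\big(|Y_z|^2+(1+\zeta_z)^2\big)dz^2 .
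\]
Hence, in the frame $r^{-1}\p_s,\p_z$,
\begin{equation}\label{e-strain}
\gamma_t-\gamma_0=O_*(|t|\mu).
\end{equation}

In the variables $(s,z/r)$, the derivatives of $r^{-1}X_t$ at any point differ by $O(r/L)$ from those of the vertical cylinder over $r^{-1}w\Gamma_u$, with $w$ and $u$ frozen at that point. This remains true after applying $\p_t$. So $X_t$ is an embedding for large $r$, and at scale $r$ it is close to a uniformly convex cylinder. For the cylinder over $w\Gamma_u$, the density $P$ is $(1+2u\cos2s)\,\p_z\otimes\p_z\,ds\,dz$. Therefore, in the same frame,
\begin{equation}\label{e-dP}
\p_tP_t=\big(2\xi(z/L)\cos2s\ \p_z\otimes\p_z+O(r/L)\big)\,ds\,dz .
\end{equation}

\medskip\noindent
\emph{Step 3. The hypotheses of Lemma \ref{l-test}.} For a small constant $\epsilon>0$ take
\[
t_r=\epsilon\,\operatorname{sign}(I_0)\,r^{\tau-1}/\lambda .
\]
Then $|t_r|\le\frac14$ for large $r$. Condition (a) holds with $\hat H_t\ge c/r$, because near each point the surface is either convex or close to a convex cylinder.

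For (b), note that $\hat H_t\le C/r$ where $|z|\le L/2$. On the rest of the surface $\eta\le CL^{-\tau}$, and by convexity the area of $\Sigma$ is at most $CrL$ and its total mean curvature is at most $CL$. So the expression in (b) is at most
\[
Cr^{-\tau}\int_0^L(r+z)^{-\tau}dz\le Cr^{-\tau}L^{1-\tau}\log L .
\]
This tends to zero because $2\tau(1-\tau)<\tau$.

Finally, $|t_r|r/L=\epsilon r^{-\tau}$, so $|t_r|\mu\le C\eta$. Thus (c) follows from \eqref{e-strain} and Remark \ref{r-ext}.

\medskip\noindent
\emph{Step 4. The excess mass.} We have $\gamma-\gamma_t=X_0^*h+(\gamma_0-\gamma_t)$ and $\p_zX_0=e_3+O(r/L)$. By \eqref{e-strain} and \eqref{e-dP},
\begin{align*}
\int_\Sigma\p_tP_t\cdot(\gamma-\gamma_t)
={}&2\iint\xi(z/L)\,h_{33}(X_0)\cos2s\,ds\,dz\\
&+O\Big(\frac rL\int_0^L(r+z)^{-\tau}dz\Big)+O\Big(\frac{|t|r^2}L\Big).
\end{align*}
The second term is $o(r^{1-\tau})$, since $L/r\to\infty$. In the first term, the inner integral is $O(r(r+|z|)^{-1-\tau})$. For $|z|\ge r$ this is seen by subtracting from $h_{33}$ its value on the axis. After the substitution $z\mapsto rz$, dominated convergence shows that the first term is $r^{1-\tau}(2I_0+o(1))$. Since $r^2/L=\lambda r^{2-2\tau}$, Lemma \ref{l-test} gives
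\[
\mBY(\Sigma)\ge\m+\frac{b_3}\lambda\big(2\epsilon|I_0|-C\epsilon^2\big)-o(1).
\]
By \eqref{e-I0}, the bracket is positive for a small $\epsilon$ independent of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sharp}(ii)]
Here $2\beta<\tau$. Write $x=(x',x_n)$, and let $\Delta'$ be the Laplacian in $x'$. Use \eqref{e-metric} with $\phi=x_2^4|x|^{-2-\tau}$. On the hyperplane $x_n=1$, with $i,j$ summed from $1$ to $n-1$,
\[
\p_i\p_jh_{ij}-\Delta'h_{ii}=(\Delta'-\p_1^2)\Delta'\phi ,
\]
and this equals $24$ at $x'=0$. So there is a smooth function $\varphi(x')$, with support as near $0$ as we like, such that
\[
I_1:=\int(\p_i\p_j\varphi-\delta_{ij}\Delta'\varphi)\,h_{ij}(x',1)\,dx'>0 .
\]

Choose a smooth convex function $f_0$ on $\R^n$ with $f_0(0)<1$, $f_0\to\infty$ at infinity, and $f_0=x_n$ near $e_n$. A regularized maximum of $x_n$ and $|x|^2/4$ will do. Put
\[
\theta=\sqrt\lambda\,r^{-\beta},\qquad\Sigma=r\cdot\{f_0+\theta|x|^2=1\}.
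\]
As $r\to\infty$, the hypersurfaces $r^{-1}\Sigma$ converge smoothly to $\{f_0=1\}$. The Euclidean principal curvatures of $\Sigma$ lie between $c\theta/r$ and $C/r$. Since $\theta^2r^\tau\to\infty$, Lemma \ref{l-compare} shows that \eqref{e-A} holds for large $r$ and that $S\ge c\lambda|x|^{-2-2\beta}$.

Near $re_n$, $\Sigma$ is a graph $x_n=rU(x'/r)$, where $U-1$ and all its derivatives are $O(\theta)$. We take $\varphi$ supported in the domain of this graph, and we define $X_t$ by replacing $U$ with $U+t\varphi$. Let $t_r=\epsilon r^{-\tau}/\theta$. Then $t_r=o(\theta)$, so for $0\le t\le t_r$ the hypersurfaces remain convex, with principal curvatures at least $c\theta/r$. Moreover $\gamma_t-\gamma_0=O(t\theta)=O(r^{-\tau})$, together with its scaled derivatives. Thus (a) and (c) of Lemma \ref{l-test} hold. The expression in (b) is $O(r^{-\beta})$.

For a graph of small slope, $\hat A$ is minus the Hessian to leading order. Hence
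\[
\p_tP_t^{ij}=r^{-1}\big((\p_i\p_j\varphi-\delta_{ij}\Delta'\varphi)(x'/r)+O(\theta)\big)\,dx',
\]
and $\p_tP_t$ vanishes outside the support of $\varphi(x'/r)$. Since $h$ is homogeneous,
\[
\int_\Sigma\p_tP_t\cdot(\gamma-\gamma_t)=r^{n-2}\big(r^{-\tau}(I_1+o(1))+O(t\theta)\big).
\]
As $r^{n-2-2\tau}/\theta=\lambda^{-1/2}$, Lemma \ref{l-test} gives
\[
\mBY(\Sigma)\ge\m+\frac{b_n}{\sqrt\lambda}\big(\epsilon I_1-C\epsilon^2\big)-o(1).
\]
Choosing $\epsilon$ small and rescaling $\lambda$ completes the proof.
\end{proof}

\end{document}
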